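\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\BF}{\mathbb{F}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\perf}{\mathrm{perf}}
\newcommand{\FIsoc}{F\text{-}\mathrm{Isoc}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Fr}{Fr}

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[subsubsection]{Remark}

\begin{document}
\title{Slopes of $F$-isocrystals on Noetherian schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

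\begin{abstract}
By a theorem of Drinfeld and Kedlaya, consecutive generic slopes of an indecomposable $F$-isocrystal on a smooth irreducible variety over a perfect field differ by at most $1$. We prove this bound on every quasi-excellent and every regular Noetherian scheme of characteristic $p$. For irreducible $F$-isocrystals we prove it on every Noetherian scheme of characteristic $p$. If the scheme is reducible, the generic Newton polygon is replaced by the envelope of all the Newton polygons.

For indecomposable $F$-isocrystals on arbitrary Noetherian schemes the bound is false. We construct examples of rank $2$, with arbitrarily large gap, over one-dimensional Noetherian domains whose local rings are excellent.

The main tool is a criterion for a morphism of $F$-isocrystals to descend from the perfection of the base. It also extends de Jong's full faithfulness theorem to normal quasi-excellent schemes.
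\end{abstract}

\maketitle

\section{Introduction and main results}
Fix a prime $p$. Unless otherwise stated, $X$ is a connected Noetherian scheme over $\BF_p$. It may be singular, reducible or non-reduced, and it need not be of finite type over a field. Its perfection is denoted by $X_\perf$.

\subsection{The main theorem}
\subsubsection{$F$-isocrystals}
We use Ogus's description of convergent $F$-isocrystals \cite[\S2]{O}, with the finiteness conditions omitted. It makes sense for any $\BF_p$-scheme $X$.

An \emph{enlargement} of $X$ is a pair $(A,f)$, where $A$ is a $p$-torsion-free $p$-adically complete ring and $f:\Spec (A/p)\to X$ is a morphism. Morphisms of enlargements are ring homomorphisms compatible with the maps to $X$. Put $f^{(m)}:=\Fr_X^m\circ f$. An \emph{$F$-isocrystal} $M$ assigns to each enlargement a finite projective $A[1/p]$-module $M(A)=M(A,f)$, compatibly with base change, together with functorial isomorphisms
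\[
F:M(A,f^{(1)})\to M(A,f).
\]
These form a category $\FIsoc(X)$. Its objects and morphisms are Zariski-local on $X$ by \cite[Prop.~3.5.4]{Dr}. If $X$ has finite type over a perfect field, it is the usual category of convergent $F$-isocrystals, see \cite[Prop.~2.18]{O} and \S\ref{ss:D}. For a related formalism see \cite{DA}.

By a \emph{subobject} of $M$ we mean an $F$-isocrystal $M_1\subset M$ such that each $M_1(A)$ is a direct summand of the module $M(A)$. A non-zero $M$ is \emph{irreducible} if its only subobjects are $0$ and $M$.

\subsubsection{Slopes}\label{sss:slopes}
For $x\in X$, the value of $M$ on $W(\kappa(x)_\perf)$ is a vector space with a Frobenius-linear bijection. Let $a_1^x(M)\ge\dots\ge a_n^x(M)$ be its slopes, and put
\[
\nu_x(r):=a_1^x(M)+\dots+a_r^x(M),\qquad 0\le r\le n.
\]
The rank $n$ and the number $\nu_x(n)$ are independent of $x$, and $\nu_x(r)$ cannot increase under specialization (see \S\ref{sss:semicont}). Let $\nu_M$ be the smallest concave function on $[0,n]$ such that $\nu_M(r)\ge\nu_x(r)$ for all $x$ and $r$. Define
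\[
a_i(M):=\nu_M(i)-\nu_M(i-1),\qquad 1\le i\le n.
\]
If $X$ is irreducible with generic point $\eta$, then $a_i(M)=a_i^\eta(M)$.

\begin{theorem}\label{t:main}
Let $M\in\FIsoc(X)$ have rank $n$. Assume that one of the following holds:

(i) $M$ is irreducible;

(ii) $M$ is indecomposable, and $X$ is quasi-excellent or regular.

\noindent Then $a_i(M)-a_{i+1}(M)\le 1$ for $1\le i<n$.
\end{theorem}

Case (ii) covers all connected schemes of finite type over an arbitrary field or complete Noetherian local ring of characteristic $p$, and all connected Noetherian $\BF_p$-schemes with finite Frobenius.

\begin{rem}
For $X$ smooth over a perfect field, Theorem~\ref{t:main} is due to Drinfeld and Kedlaya \cite[Thm.~1.1.5]{DK}. Its local form goes back to Kedlaya's thesis \cite[\S5]{Ke1}; see also \cite[Thm.~6.3]{Ke3}. Kramer-Miller \cite{KM} gave another proof for irreducible objects on smooth varieties, and Ohkubo \cite{Oh} proved a local analogue for log-growth slopes.

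Singular varieties over a perfect field can be reached from \cite{DK} by alterations and Ogus's proper descent \cite[Thm.~4.6]{O}. For more general $X$ one has to work with non-Noetherian enlargements, and the difficulty is to bound the powers of $p$ in the denominators of a splitting uniformly over $X$. Theorem~\ref{t:counter} shows that such a bound need not exist.
\end{rem}

The following extends \cite[Cor.~1.1.7]{DK}, with the same deduction.

\begin{cor}
Under the hypotheses of Theorem~\ref{t:main}, for all $x\in X$ and $0\le r\le n$,
\[
\nu_x(r)-\frac rn\,\nu_x(n)\le\frac{r(n-r)}2 .
\]
\end{cor}

\begin{proof}
The left side is at most $\frac1n\sum_{i\le r<j}(a_i(M)-a_j(M))\le\frac1n\sum_{i\le r<j}(j-i)$, which equals the right side.
\end{proof}

\subsection{Counterexamples}
One would like to drop the condition on $X$ in Theorem~\ref{t:main}(ii). This is impossible, even if $1$ is replaced by a larger constant.

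\begin{theorem}\label{t:counter}
For every integer $s\ge3$ there exist a one-dimensional Noetherian domain $R$ over $\BF_p$, all of whose local rings are essentially of finite type over fields, and an indecomposable $M\in\FIsoc(\Spec R)$ of rank $2$ whose slopes at every point are $0$ and $-s$.
\end{theorem}

Quasi-excellence consists of two conditions: openness of regular loci and geometric regularity of formal fibres. By Theorem~\ref{t:counter} the first cannot be omitted. We do not know whether the second can.

\begin{rem}
The Noetherian hypothesis is needed in Theorem~\ref{t:main}(i). Over $\BF_p[t^{1/p^\infty}]$, the Frobenius matrix $\left(\begin{smallmatrix}[t]&p^s\\1&0\end{smallmatrix}\right)$ with $s\ge2$ has generic slopes $0,s$ and slopes $s/2,s/2$ at $t=0$. The corresponding $F$-isocrystal is irreducible, because a subobject of rank $1$ would have constant slope.
\end{rem}

\begin{rem}
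For reducible $X$ the bound can fail at an individual generic point. By \cite[Appendix~A]{DK}, there is an indecomposable $F$-isocrystal on a smooth curve $U$ with a gap $>1$ at a rational point $x$. Attach a line to $U$ at $x$, and pull back along the map contracting this line.
\end{rem}

\subsection{An application to overconvergent $F$-isocrystals}

\begin{cor}
Let $X$ be a connected separated scheme of finite type over a perfect field of characteristic $p$. If $M$ is an indecomposable overconvergent $F$-isocrystal on $X$, then $a_i(M)-a_{i+1}(M)\le1$ for all $i$.
\end{cor}

\begin{proof}
By Theorem~\ref{t:main}(ii), it is enough to show that every endomorphism of the underlying convergent object is overconvergent. Choose a proper surjection $Y\to X$ with $Y$ smooth \cite{dJ1}. On $Y$ the endomorphism is overconvergent by \cite[Thm.~1.1]{Ke2}. It respects the descent datum, since passing to convergent objects is faithful on $Y\times_XY$. So it descends to $X$ by proper descent \cite[Thm.~5.1]{La}.
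\end{proof}

\subsection{Descent from the perfection}
For $N\in\FIsoc(X)$, a \emph{horizontal section} is a family of elements $v(A,f)\in N(A,f)$ compatible with morphisms of enlargements. Let $\Gamma(X,N)$ be the space of $F$-invariant horizontal sections. Thus $\Hom(M_1,M_2)=\Gamma(X,M_1^*\otimes M_2)$.

\begin{theorem}\label{t:descent}
Suppose that $X$ is quasi-excellent or regular, and let $N\in\FIsoc(X)$. Then $\Gamma(X,N)\to\Gamma(X_\perf,N)$ is injective. An element $t\in\Gamma(X_\perf,N)$ lies in the image if and only if, for each generic point $\eta$ of $X$, its restriction to $\eta_\perf$ comes from $\Gamma(\eta,N)$.
\end{theorem}

\begin{cor}\label{c:ff}
If $X$ is regular, or normal and quasi-excellent, then restriction to the generic point $\FIsoc(X)\to\FIsoc(\eta)$ is fully faithful.
\end{cor}

For a discrete valuation ring with a $p$-basis this is de Jong's theorem \cite[Thm.~1.1]{dJ2}, which we use. For restriction to a dense open subset of a smooth variety see \cite[Thm.~2.2.3]{DK}. For overconvergent isocrystals on geometrically unibranch varieties see \cite{T,LZ}.

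\subsection{Organization of the article}
Section~\ref{s:enl} contains lemmas on enlargements. In \S\ref{s:main} we show that a gap $>1$ splits $M$ over $X_\perf$ and over each residue field. This gives Theorem~\ref{t:main}(i), and reduces Theorem~\ref{t:main}(ii) and Corollary~\ref{c:ff} to Theorem~\ref{t:descent}. The latter is proved in \S\ref{s:descent}. Appendix~\ref{s:counter} is devoted to Theorem~\ref{t:counter}.

\section{Lemmas on enlargements}\label{s:enl}
In this section $R$ is any $\BF_p$-algebra. We view the structure map of an enlargement of $\Spec R$ as a homomorphism $f:R\to A/p$.

\subsection{Norms and coproducts}
Completions are $p$-adic unless otherwise stated. We give $A[1/p]$ the norm $|a|:=\inf\{p^m: m\in\BZ,\ p^ma\in A\}$. Ring homomorphisms do not increase it. The norm of a vector or matrix is the maximum of the norms of its entries. Projective modules will be presented as images of idempotent matrices, and maps between them as matrices which vanish on the complementary summands.

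Two enlargements $A,B$ have a coproduct $A\sqcup B$. It is the completion of the subring
\[
(A\otimes_{\BZ_p}B)[K/p]\subset(A\otimes_{\BZ_p}B)[1/p],
\]
where $K$ is the kernel of $A\otimes_{\BZ_p}B\to A/p\otimes_RB/p$. Call an enlargement $E$ \emph{covering} if $A/p\to(A\sqcup E)/p$ is faithfully flat for every enlargement $A$.

\begin{lem}\label{l:covering}
If $E$ is covering, then evaluation on $E$ identifies horizontal sections of $N$ with elements of $N(E)$ whose two images in $N(E\sqcup E)$ coincide.
\end{lem}

\begin{proof}
Put $A':=A\sqcup E$. The map $A\to A'$ is faithfully flat modulo every power of $p$, and $A\sqcup E\sqcup E$ is the completion of $A'\otimes_AA'$. So $A$ is the equalizer of $A'\rightrightarrows A\sqcup E\sqcup E$. Tensoring with the projective module $N(A)$, we see that an element of $N(E)$ as in the statement determines a unique element of $N(A)$, functorially in $A$.
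\end{proof}

\subsection{The enlargements $D$ and $\cW$}\label{ss:D}
Put $\cW:=W(R_\perf)$, with Frobenius $\sigma$. It is the initial enlargement of $R_\perf$. So an $F$-isocrystal over $R_\perf$ is a finite projective $\cW[1/p]$-module with a $\sigma$-linear bijection.

Write $R=P/I$, where $P$ is a polynomial ring over $\BZ_p$, possibly in infinitely many variables. Let $D$ be the completion of $P[I/p]$. A morphism of enlargements $D\to A$ is the same as a lift of $P\to A/p$ to $A$. Hence $D$ maps to every enlargement, and $A\sqcup D$ is a completed polynomial ring over $A$. In particular, $D$ is covering. The enlargement $D\sqcup D$ arises by the same construction from $P\otimes P\to R$.

Raising the variables to the $p$-th power defines an endomorphism $\phi$ of $P$ and a morphism $\phi:(D,f)\to(D,f^{(1)})$. An $F$-isocrystal thus amounts to a finite projective $D[1/p]$-module with a descent datum over $D\sqcup D$ and a compatible $\phi$-linear map, again denoted by $F$, whose linearization is bijective. Sending the variables to Teichm\"uller representatives gives $\iota:D\to\cW$ with $\iota\phi=\sigma\iota$.

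\begin{lem}\label{l:colim}
The maps $\sigma^{-k}\iota$ identify $\cW$ with the completion of $\varinjlim(D\xrightarrow{\phi}D\xrightarrow{\phi}\cdots)$. In particular, $|\phi^k(a)|\to|\iota(a)|$ for each $a\in D[1/p]$.
\end{lem}

\begin{proof}
Both rings are $p$-torsion-free and complete, so we can work modulo $p$. Surjectivity is clear. For $g\in I$ we have $\phi(g/p)\in p^{p-1}(g/p)^p+P$, so $\phi$ maps $D/p$ into the image of $R$. On this image it is the Frobenius. Injectivity follows.
\end{proof}

\section{Proof of Theorem~\ref{t:main}}\label{s:main}

\subsection{The slope filtration}
The results of this subsection are variants of those of Katz \cite{Ka}. We include proofs because we need them over arbitrary bases.

\begin{lem}\label{l:norm}
Let $L$ be an $F$-isocrystal over $R_\perf$, presented by an idempotent matrix, and let $G_m$ be the matrix of $F^m$. Let $\lambda$ be a real number. All slopes of $L$ at all points are $>\lambda$ if and only if $|G_m|<p^{-\lambda m}$ for some $m\ge1$. The inequality then holds for all multiples of $m$.
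\end{lem}

\begin{proof}
The last assertion follows from $|G_{m+m'}|\le|G_m|\,|G_{m'}|$. Over a field the lemma follows from the Dieudonn\'e--Manin classification. In general $|G_m|$ is the maximum of the corresponding norms at the points of $\Spec R$. This gives the ``if'' part.

For fixed $m$, the locus where the inequality holds is defined by the vanishing of finitely many Witt components. If these constructible sets cover $\Spec R$, then finitely many of them do, and we take a common multiple of the corresponding $m$.
\end{proof}

\subsubsection{}\label{sss:semicont}
If $R$ is a domain, $|G_m|$ can be computed at the generic point. So the property ``all slopes are $>\lambda$'' is preserved by specialization. By duality, so is ``all slopes are $<\lambda$''. In particular, the slope of an object of rank $1$ is unchanged by specialization. Applying this to exterior powers gives the assertions on $\nu_x$ in \S\ref{sss:slopes}.

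\begin{prop}\label{p:sub}
Let $X$ be any $\BF_p$-scheme and $M\in\FIsoc(X)$. Suppose that $M|_{X_\perf}=M'\oplus M''$, where for some $\lambda$ all slopes of $M'$ are $<\lambda$ and all slopes of $M''$ are $>\lambda$. Then $M$ has a unique subobject inducing $M'$ on $X_\perf$.
\end{prop}

\begin{proof}
We can assume that $X=\Spec R$. Call a direct summand $L\subset M(D)$ \emph{good} if it induces $M'$ over $\cW$ and $F^m(\phi^{m*}L)=L$ for some $m\ge1$.

There is at most one good summand. Indeed, given two of them, the natural map $L_1\to M(D)/L_2$ is a vector $v\in\Hom(L_1,M(D)/L_2)$ fixed by a power of $F$. Over $\cW$ this module has positive slopes. By Lemma~\ref{l:norm}, for a suitable $m$ we have $v=G\phi^m(v)$ with $|\iota(G)|<1$. By Lemma~\ref{l:colim}, the products $G\phi^m(G)\cdots\phi^{jm}(G)$ tend to $0$. So $v=0$ and $L_1\subset L_2$. The same argument applies over $D\sqcup D$.

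If $L$ is good, then so is $F(\phi^*L)$, and so are the two pullbacks of $L$ to $D\sqcup D$. Hence a good summand defines a subobject, and it remains to construct one.

Given a decomposition $M(D)=L'\oplus L''$, write the matrix of $F^m$ in block form $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$. We want $a$ to be invertible, with
\begin{equation}\label{e:blocks}
|a^{-1}|\cdot\max(|b|,|c|,|d|)<1 .
\end{equation}
By Lemma~\ref{l:norm}, for a suitable $m$ this holds over $\cW$ for the decomposition $M'\oplus M''$. By Lemma~\ref{l:colim}, the projector onto $M'$ and the inverse of $a$ can be approximated arbitrarily well at a finite stage of the inductive system, and the inequalities satisfied by the approximations in the limit hold at a later finite stage. That stage is complete, so Newton iteration corrects them to an idempotent and an inverse. Passing to the $k$-th stage replaces $M$ by $\Fr^{k*}M$, which is isomorphic to $M$. So we can assume that \eqref{e:blocks} holds over $D$, and that over $\cW$ the summand $M'$ is the graph of a map $L'\to L''$ of norm $\le1$.

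The graph of $z:L'\to L''$, where $|z|\le1$, is stable under $F^m$ if and only if
\[
z=(c+d\phi^m(z))(a+b\phi^m(z))^{-1}.
\]
By \eqref{e:blocks}, the right side is a contraction of the ball $|z|\le1$, both over $D$ and over $\cW$. The graph of its fixed point is good.
\end{proof}

\subsection{The case of a field}
The next statement is the version for arbitrary fields of \cite[Thm.~5.2.1]{Ke1} and \cite[Prop.~3.1.1]{DK}. As in \cite{Ke1}, the connection is used to descend a splitting from the perfection.

\begin{prop}\label{p:field}
Let $K$ be a field of characteristic $p$ and $M\in\FIsoc(\Spec K)$. Suppose that over $K_\perf$ we have $M=M'\oplus M''$, and that each slope of $M''$ exceeds each slope of $M'$ by more than $1$. Then the projector $\pi$ onto $M'$ comes from an endomorphism of $M$.
\end{prop}

\begin{proof}
Choose a $p$-basis $(x_j)$ of $K$, and let $\Lambda\subset\cW=W(K_\perf)$ be the Cohen ring of $K$ containing the $[x_j]$; see \cite[\S1]{BM}. It is stable under $\sigma$. Each element of $\cW$ is uniquely a convergent sum $\sum c_\alpha[x]^\alpha$ with $c_\alpha\in\Lambda$, where $\alpha$ runs over finitely supported families in $\BZ[1/p]\cap[0,1)$.

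Morphisms of enlargements $\Lambda\to A$ correspond to choices of lifts of the $f(x_j)$. So $\Lambda$ is covering, and $\Lambda\sqcup\Lambda$ is the completion of $\Lambda[(T_j)]$, the second embedding being $[x_j]\mapsto[x_j](1+pT_j)$. Put $N:=M^*\otimes M$. The derivations $[x_j]\,\partial/\partial[x_j]$ lift to operators $\theta_j$ on $N(\Lambda)$ with $\theta_jF=pF\theta_j$. The descent datum is given by the convergent Taylor series
\begin{equation}\label{e:taylor}
v\mapsto\sum_{k}\ \prod_j (pT_j)^{k_j}\binom{\theta_j}{k_j}\,v .
\end{equation}
If $\beta\in\BQ_p\setminus\BZ_p$, then $|p^k\binom\beta k|\ge1$ for all $k$. So convergence of \eqref{e:taylor} implies that $\beta$ is not an eigenvalue of $\theta_j$.

Extend $\theta_j$ to $N(\Lambda)\otimes_\Lambda\sigma^{-m}(\Lambda)$ by $\theta_j(v[x]^\alpha):=(\theta_jv+\alpha_jv)[x]^\alpha$. The relation $\theta_jF=pF\theta_j$ persists.

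Let $M_1\subset M$ be the subobject given by Proposition~\ref{p:sub}, and choose any projector $\pi_0\in N(\Lambda)$ with image $M_1(\Lambda)$. Put $\pi_m:=F^{-m}\pi_0\in N(\Lambda)\otimes\sigma^{-m}(\Lambda)$. Both $\pi_0-\pi$ and $\theta_j\pi_0$ lie in $\Hom(M/M_1,M_1)(\cW)$, whose slopes are $<-1$. Therefore
\[
\pi_m\to\pi,\qquad \theta_j\pi_m=p^{-m}F^{-m}\theta_j\pi_0\to0 .
\]
Write $\pi=\sum v_\alpha[x]^\alpha$ with $v_\alpha\in N(\Lambda)$. Passing to the limit in each component gives $(\theta_j+\alpha_j)v_\alpha=0$ for all $j$ and $\alpha$. So $v_\alpha=0$ for $\alpha\ne0$, and $\pi=v_0$ is killed by every $\theta_j$. By \eqref{e:taylor} and Lemma~\ref{l:covering}, it is a horizontal section. It is $F$-invariant because this can be checked in $N(\cW)$.
\end{proof}

\subsection{Splitting over the perfection}
\subsubsection{De Jong's theorem}\label{sss:dJ}
Let $k$ be algebraically closed of characteristic $p$. By \cite[Thm.~1.1]{dJ2}, restriction of non-degenerate $F$-crystals from $k[[t]]$ to $k((t))$ is fully faithful. The same then holds for $\FIsoc$. Indeed, as in the preceding proof, objects and morphisms over $k[[t]]$ are described by free $W(k)[[t]][1/p]$-modules with Frobenius and connection. After enough Frobenius pullbacks the connection matrix is divisible by $p$. Multiplying $F$ by a power of $p$ then gives a non-degenerate $F$-crystal.

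\begin{lem}\label{l:extend}
Let $R$ be a Noetherian domain over $\BF_p$, with fraction field $K$ and normalization $R'$. For $N\in\FIsoc(\Spec R)$, the pullback to $K_\perf$ of any element of $\Gamma(\Spec K,N)$ extends to an element of $\Gamma(\Spec R'_\perf,N)$.
\end{lem}

\begin{proof}
Embed $N(\cW)$ as a direct summand in a free module. After multiplication by a power of $p$, the given section has coordinates in $W(K_\perf)$. We must show that their Witt components lie in $R'_\perf$. The ring $R'$ is an intersection of discrete valuation rings $V$ of $K$ \cite[Prop.~6.8.14]{SH}. Each $V$ admits a local embedding into some $k[[t]]$. By \S\ref{sss:dJ}, the components lie in $k[[t]]_\perf\cap K_\perf=V_\perf$.
\end{proof}

This lemma and Theorem~\ref{t:descent} imply Corollary~\ref{c:ff}. Faithfulness there holds because $\cW\to W(K_\perf)$ is injective.

\begin{prop}\label{p:perf}
Let $M\in\FIsoc(X)$, and suppose that $a_r(M)-a_{r+1}(M)>1$. Then
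\begin{equation}\label{e:sep}
a_r^x(M)\ge a_r(M),\qquad a_{r+1}^x(M)\le a_{r+1}(M)
\end{equation}
for all $x\in X$. Moreover, $M|_{X_\perf}$ has an idempotent endomorphism $\pi$ which at each point is the projector onto the part with slopes $\le a_{r+1}(M)$.
\end{prop}

\begin{proof}
Let $Z$ be the set of $x$ with $\nu_x(r)=\nu_M(r)$. It is non-empty because $\nu_M$ has a break at $r$, and it is stable under generization. For $x\in Z$, the inequalities \eqref{e:sep} follow from $\nu_x(r\pm1)\le\nu_M(r\pm1)$.

Let $x\in Z$, and let $y$ be a specialization of $x$. Apply Proposition~\ref{p:field} at $x$, and then Lemma~\ref{l:extend} to an affine neighbourhood of $y$ in the reduced closure of $x$. Over the perfection of its normalization we get a direct summand of $M$ of rank $r$, whose determinant has generic slope $\nu_M(r)$. This slope is constant by \S\ref{sss:semicont}. Hence $\nu_y(r)\ge\nu_M(r)$, that is, $y\in Z$. As $X$ is connected and Noetherian, $Z=X$.

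An endomorphism over $X_\perf$ is determined by its values at points, so to construct $\pi$ we can work on an affine open subset $\Spec R$. Let $R'$ be the product of the normalizations of the rings $R/\fq$, where $\fq$ is a minimal prime. Fix $\lambda$ strictly between $a_{r+1}(M)$ and $a_r(M)$. By Proposition~\ref{p:field} and Lemma~\ref{l:extend}, the projectors at the generic points extend to an idempotent $\pi'$ over $R'_\perf$. By \S\ref{sss:semicont}, at every point its image has slopes $<\lambda$ and its kernel has slopes $>\lambda$. So $\pi'$ is the required projector at every point.

It follows that the two pullbacks of $\pi'$ to the perfect ring $R'_\perf\otimes_{R_\perf}R'_\perf$ coincide. The map $\Spec R'\to\Spec R$ is integral and surjective, hence a $v$-cover, and $\cO$ is a $v$-sheaf on perfect schemes \cite[Thm.~4.1]{BS}. Applying this to Witt components shows that $\pi'$ descends to $R_\perf$.
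\end{proof}

\subsection{End of the proof}
Suppose that $a_r(M)-a_{r+1}(M)>1$, and let $\pi$ be as in Proposition~\ref{p:perf}. By Proposition~\ref{p:sub}, its image comes from a subobject of $M$ of rank $n-r$. This proves Theorem~\ref{t:main}(i).

By \eqref{e:sep} and Proposition~\ref{p:field}, $\pi$ descends at every generic point of $X$. If $X$ is quasi-excellent or regular, Theorem~\ref{t:descent} shows that $\pi$ comes from an endomorphism of $M$. By the injectivity statement of that theorem, this endomorphism is idempotent. This proves Theorem~\ref{t:main}(ii). \qed

\section{Proof of Theorem~\ref{t:descent}}\label{s:descent}
The theorem is Zariski-local, so let $X=\Spec R$. Connectedness plays no role in this section. Fix $t\in\Gamma(X_\perf,N)\subset N(\cW)$ which descends at the generic points.

We will use Popescu's theorem \cite{P}: a regular homomorphism of Noetherian rings is \emph{ind-smooth}, i.e., a filtered colimit of smooth ones.

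\subsection{The regular case}\label{ss:regular}

\begin{lem}\label{l:Wcov}
If $R$ is regular, then $\cW$ is a covering enlargement of $R$.
\end{lem}

\begin{proof}
Morphisms $\cW\to B$ correspond to extensions of $R\to B/p$ to $R_\perf$. So, up to completion, the formation of $A\sqcup\cW$ commutes with filtered colimits and localization in $R$. By Popescu's theorem, we can assume that $R$ is \'etale over $\BF_p[x_1,\dots,x_d]$.

Choose lifts $a_i\in A$ of the $f(x_i)$. For an enlargement $B$ under $A$, an extension to $R_\perf$ amounts to choosing, for each $i$, an element of $a_i+pB$ with a compatible system of $p$-power roots. Hence $A\sqcup\cW$ is the completion of
\[
A[T_1,\dots,T_d,z_1^{1/p^\infty},\dots,z_d^{1/p^\infty}]/(z_i-a_i-pT_i)_{i\le d}\,,
\]
which is faithfully flat over $A$.
\end{proof}

Let $R$ be regular. We can assume that it is a domain, with fraction field $K$. By Lemmas~\ref{l:covering} and~\ref{l:Wcov}, it suffices to show that the two images of $t$ in $N(B)$ coincide, where $B:=\cW\sqcup\cW$. The resulting horizontal section is $F$-invariant because $t$ is.

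Let $B_K$ be the completed localization of $B$ with $B_K/p=(B/p)\otimes_RK$. Since $B/p$ is flat over the domain $R_\perf$, the map $B\to B_K$ is injective. Now $B_K$ is an enlargement of $K$, and both maps $\cW\to B_K$ factor through $W(K_\perf)$. So both images of $t$ in $N(B_K)$ are the value of the given section over $K$. This settles the regular case.

\subsection{Bounding denominators}
From now on $R$ is quasi-excellent. Let $\hat R_\fp$ be the completion of $R_\fp$ at its maximal ideal.

\begin{lem}\label{l:b}
There is an integer $b$ with the following property. For each prime $\fp$ one can write $\hat R_\fp=Q/J$, where $Q$ is a power series ring in finitely many variables over a Cohen ring and $J$ is generated by $p$ and $b$ other elements.
\end{lem}

\begin{proof}
By Noetherian induction, it suffices to find a bound valid on a dense open subset of $V(\fq)$ for each prime $\fq$. Take the regular locus of $R/\fq$. Let $x$ be a finite system of generators of $\fq$. For $\fp$ in this locus, let $y$ lift a regular system of parameters of $(R/\fq)_\fp$.

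The elements $x,y$ and a coefficient field present $\hat R_\fp$ as a quotient of a power series ring over $\kappa(\fp)$. The minimal number of generators of the kernel is the dimension over $\kappa(\fp)$ of the Koszul homology $H_1(x,y;R_\fp)$. As $y$ is a regular sequence on $H_0(x;R_\fp)$, this space is a quotient of $H_1(x;R)_\fp$. So its dimension is at most the number of generators of $H_1(x;R)$.
\end{proof}

Fix such $b$ and such presentations. Let $E_\fp$ be the completion of $Q[J/p]$. It is an enlargement of $R_\fp$, hence of $R$.

\begin{lem}\label{l:smooth}
For each enlargement $A$ of $R$, the ring $A\sqcup E_\fp$ is the completion of an ind-smooth $A$-algebra, and $(A\sqcup E_\fp)/p$ is faithfully flat over $(A/p)\otimes_RR_\fp$. In particular, $E_\fp$ is a covering enlargement of $R_\fp$.
\end{lem}

\begin{proof}
Put $B:=A\otimes_{\BZ_p}Q$ and $\bar B:=(A/p)\otimes_R\hat R_\fp$, and let $K$ be the kernel of the surjection $B\to\bar B$. By the universal property, $A\sqcup E_\fp$ is the completion of $B[K/p]$.

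The maps $\BZ_p\to Q$ and $R\to\hat R_\fp$ are regular. So $B$ is ind-smooth over $A$, and $\bar B$ is ind-smooth over $A/p$. Hence $B\to\bar B$ is a filtered colimit of maps $B_\alpha\to\bar B_\alpha$ with $B_\alpha$ smooth over $A$ and $\bar B_\alpha$ smooth over $A/p$. The surjective ones are cofinal, since one can adjoin variables to $B_\alpha$.

Locally along $\Spec\bar B_\alpha$, the kernel $K_\alpha$ is generated by $p$ and part of a system of \'etale coordinates. Therefore $B_\alpha[K_\alpha/p]$ is smooth over $A$, and its reduction modulo $p$ is locally a polynomial ring over $\bar B_\alpha$. Now pass to the colimit, and note that $\bar B$ is faithfully flat over $(A/p)\otimes_RR_\fp$.
\end{proof}

\subsubsection{Uniform rings}\label{sss:uniform}
For a $p$-torsion-free ring $A$, let $A^+$ be its integral closure in $A[1/p]$. Call $A$ \emph{$b$-uniform} if $p^bA^+\subset A$. This property passes to ind-smooth $A$-algebras, since integral closure commutes with smooth base change \cite[Tag~03GG]{St} and with filtered colimits. It also passes to the completion $\hat A$. Indeed, $\hat A[1/p]/\hat A=A[1/p]/A$, and approximating an equation of integral dependence shows that $\hat A^+=\hat A+A^+$.

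A \emph{point} of a complete $p$-torsion-free ring $A$ is a homomorphism $x:A\to\cO_C$, where $C$ is a complete algebraically closed valued extension of $\BQ_p$. If $A\ne0$, then $A$ has points, and the spectral radius of $a\in A[1/p]$ is $\max_x|a(x)|$ \cite[Thms.~1.2.1 and~1.3.1]{Be}. An element of spectral radius $<1$ has a power in $A$, so it lies in $A^+$. Thus for complete $b$-uniform $A$,
\begin{equation}\label{e:sup}
|a|\le p^{b+1}\sup_x|a(x)| .
\end{equation}

\begin{prop}\label{p:uniform}
The rings $E_\fp$, $E_\fp\sqcup E_\fp$, $D$, and all completed localizations of $D$ are $b$-uniform.
\end{prop}

\begin{proof}
Let $a\in Q[J/p]^+$. For $k\gg0$, the element $p^ka$ lies in $Q$ and is integral over the ideal $J^k$. Since $Q$ is regular and $J$ has $b+1$ generators, the Brian\c con--Skoda theorem of Lipman and Sathaye \cite[Thm.~13.3.3]{SH} gives $p^ka\in J^{k-b}$. So $p^ba\in Q[J/p]$, and $E_\fp$ is $b$-uniform. By Lemma~\ref{l:smooth}, so is $E_\fp\sqcup E_\fp$.

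The ring $D\sqcup E_\fp$ is a completed polynomial ring over $E_\fp$, so it is $b$-uniform. By Lemma~\ref{l:smooth}, the map $D/p\to\prod_\fp(D\sqcup E_\fp)/p$ is injective. Hence an element of $D[1/p]$ lies in $D$ as soon as it maps into $D\sqcup E_\fp$ for all $\fp$. So $D$ is $b$-uniform. Finally, localizations are ind-smooth.
\end{proof}

\subsection{Approximate lifting of points}
Gabber's local uniformization theorem \cite[Exp.~VII, Thm.~1.1]{ILO} says that $X$ has a covering by regular schemes for the topology of alterations. This topology is generated by Zariski coverings and proper surjections. So there is a regular affine scheme $Y=\Spec S$ of finite type over $X$ such that:

(a) generic points of $Y$ map to generic points of $X$;

(b) if $V$ is a valuation ring with algebraically closed fraction field, then every homomorphism $R\to V$ extends to $S$.

The next lemma is a form of Greenberg's approximation theorem \cite{Gr}. It is proved by the ultraproduct method of \cite{BDLD}.

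\begin{lem}\label{l:approx}
There is an integer $e\ge0$ with the following properties.

(i) Let $V$ be a valuation ring whose fraction field is algebraically closed of characteristic $0$. For every $f:R\to V/p$, the map $f^{(e)}$ extends to $S$.

(ii) For every $f:R\to\cO_C/p$, with $C$ as in \S\ref{sss:uniform}, the map $f^{(e)}$ extends to $R_\perf$.
\end{lem}

\begin{proof}
(i) The $e$-th power of Frobenius identifies $V/p^{1/p^e}$ with $V/p$. So the claim is that $R\to V/p^{1/p^e}$ extends to $S$. Suppose that for each $e$ there is a counterexample $(V_e,f_e)$. Let $V$ be a non-principal ultraproduct of the $V_e$, with the induced map $R\to V/p$. The ring $\varinjlim_kV/p^{1/p^k}$ is a valuation ring with algebraically closed fraction field. By (b), it receives an $R$-homomorphism from $S$. As $S$ is finitely presented over $R$, so does some $V/p^{1/p^k}$. Then so does $V_e/p^{1/p^k}$ for infinitely many $e$. Taking $e\ge k$ gives a contradiction.

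(ii) By (i), it is enough to extend any $g:S\to\cO_C/p$ to $S_\perf$. Let $\fq$ be the preimage of the maximal ideal. Then $g$ factors through an Artinian quotient of $\hat S_\fq\simeq\kappa[[x_1,\dots,x_d]]$. The perfect ring $\cO_C^\flat:=\varprojlim_{\Fr}\cO_C/p$ surjects onto $\cO_C/p$ and is complete along the kernel. Since $\kappa$ is formally smooth over $\BF_p$, we can lift $g|_\kappa$ to $\cO_C^\flat$. Any lifts of the $g(x_i)$ are topologically nilpotent. So $g$ lifts to a map $S\to\cO_C^\flat$, which extends to $S_\perf$.
\end{proof}

\subsection{The key estimate}
Fix a presentation of $N(D)$ by an idempotent matrix. It defines a norm on $N(D)\otimes_DA$ for every complete $p$-torsion-free $D$-algebra $A$. Let $i_1,i_2:D\to D\sqcup D$ be the two embeddings, and norm $N(D\sqcup D)$ using $i_1$. The \emph{defect} of $v\in N(D)$ is
\[
\delta(v):=\max\bigl(|Fv-v|,\ |i_1v-i_2v|,\ |\iota v-t|\bigr).
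\]
By Lemma~\ref{l:covering}, we have to show that there is exactly one $v$ with $\delta(v)=0$.

For $g\in R$, let $D_g$ be the completed localization of $D$ at $g$. Let $D_\fp$ be the completed colimit of the $D_g$ with $g\notin\fp$. The maps $\phi,i_1,i_2,\iota$ localize, so the defect is also defined on $N(D_g)$ and $N(D_\fp)$.

\begin{lem}\label{l:key}
There is a constant $c$, independent of $g$, such that
\[
|v-v'|\le c\cdot\max(\delta(v),\delta(v'))\qquad\text{for all } v,v'\in N(D_g).
\]
\end{lem}

\begin{proof}
Put $u:=v-v'$ and $\delta:=\max(\delta(v),\delta(v'))$. Let $c_0\ge1$ bound the norms of the matrices of $F$ and of the descent datum of $N(D)$. For every point $x$ of $D_g$ we have $|u(x)|\le\max(\delta,c_0|u(x\phi)|)$. Iterating gives
\[
|u(x)|\le c_0^e\max(\delta,|u(x\phi^e)|).
\]
Let $f:R[1/g]\to\cO_C/p$ be induced by $x$. Then $x\phi^e$ is a morphism of enlargements $D_g\to(\cO_C,f^{(e)})$. By Lemma~\ref{l:approx}(ii), there is a second such morphism $y$ which factors through $\iota$, and so $|u(y)|\le\delta$. The pair $(x\phi^e,y)$ is a point of $D_g\sqcup D_g$. Therefore
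\[
|u(x\phi^e)|\le\max(\delta,c_0|u(y)|)\le c_0\delta .
\]
By \eqref{e:sup} and Proposition~\ref{p:uniform}, we can take $c=p^{b+1}c_0^{e+1}$.
\end{proof}

In particular, the injectivity statement of Theorem~\ref{t:descent} holds for all quasi-excellent schemes.

\subsection{Local existence}
\subsubsection{}\label{sss:tau}
By (a) and \S\ref{ss:regular}, the pullback of $t$ descends to some $t_Y\in\Gamma(Y,N)$. Its two pullbacks to $Y\times_XY$ coincide, by injectivity for this quasi-excellent scheme.

Call an enlargement $(A,f)$ of $R$ \emph{liftable} if some $f^{(m)}$ extends to a map $g:S\to A/p$. In this case put
\[
\tau(A,f):=F^m(t_Y(A,g))\in N(A,f).
\]
This is independent of $g$ by the preceding paragraph, and of $m$ because $t_Y$ is $F$-invariant. It is functorial and $F$-invariant. By Lemma~\ref{l:approx}(i), every enlargement $(\cO_C,f)$ is liftable. If $k$ is an algebraically closed field over $R$, then $R\to k$ extends to $S$, so $\tau(W(k))$ is the value of $t$.

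The following argument is modelled on proper descent \cite[\S4]{O}.

\begin{lem}\label{l:onE}
There is an element of $N(E_\fp)$ whose value at each point $E_\fp\to\cO_C$ is $\tau(\cO_C)$.
\end{lem}

\begin{proof}
Put $E:=E_\fp$ and $E_0:=Q[J/p]$, with structure map $f:R\to E_0/p$. The ring $E_0$ is a Noetherian domain, and $E_0[1/p]=Q[1/p]$ is normal. Let $L$ be an algebraic closure of $\Frac E_0$.

Write $S=R[y_1,\dots,y_d]/(h_1,\dots,h_l)$, and lift the polynomials $f^{(e)}(h_i)$ to $\tilde h_i\in E_0[y]$. By Lemma~\ref{l:approx}(i), the system $\tilde h_i(y)=pz_i$ has a solution $(y,z)$ in each valuation ring of $L$ containing $E_0$. The space of these valuation rings is quasi-compact. So there are finitely many solutions in $L$ such that each of the valuation rings contains one of them.

All the coordinates of these solutions together form an $L$-point of a product of copies of $\BP^1$ over $E_0$. Let $Z$ be its reduced closure. It is integral, and proper and surjective over $E_0$. Each point of $Z$ is the centre of a valuation of $L$, so one of the solutions is regular near that point. Thus $Z$ is covered by finitely many affine open subsets whose completed coordinate rings are liftable enlargements.

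Let $E_1:=\Gamma(Z,\cO_Z)\subset L$, a finite $E_0$-algebra. By the theorem on formal functions, the values of $\tau$ on this covering glue to an element $w\in N(E_1\otimes_{E_0}E)$. Every point of $E_1\otimes_{E_0}E$ lifts to an $\cO_C$-valued point of $Z$, since $Z\to\Spec E_1$ is proper and surjective. So the value of $w$ at every point is $\tau(\cO_C)$.

Let $E_2\subset L$ be generated by the Galois conjugates of $E_1$ over $\Frac E_0$, and let $G$ be the Galois group of its fraction field. By normality, $E_2[1/p]^G=E_0[1/p]$. Hence the $G$-average of the image of $w$ in $N(E_2\otimes_{E_0}E)$ lies in $N(E)$. Every point of $E$ extends to $E_2\otimes_{E_0}E$, and all its extensions define the same enlargement of $R$. So the average has the required values.
\end{proof}

\begin{cor}\label{c:local}
For every $\fp$ there exists $v\in N(D_\fp)$ with $\delta(v)=0$.
\end{cor}

\begin{proof}
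The two images in $N(E_\fp\sqcup E_\fp)$ of the element from Lemma~\ref{l:onE} agree at all points. They are equal by \eqref{e:sup} and Proposition~\ref{p:uniform}. By Lemmas~\ref{l:covering} and~\ref{l:smooth}, we get a horizontal section over $R_\fp$. Let $v$ be its value on $D_\fp$. Then $i_1v=i_2v$.

The section agrees with $\tau$ on every enlargement $\cO_C$ of $R_\fp$. Indeed, $\cO_C\sqcup E_\fp$ is non-zero and so has a point, which means that after enlarging $C$ there is a morphism $E_\fp\to\cO_C$. Hence $Fv-v$ vanishes at all points of $D_\fp$, and $Fv=v$ by \eqref{e:sup}. Finally, $\iota v=t$ can be checked over the rings $W(k)$ with $k$ algebraically closed. These embed into rings $\cO_C$, so the equality follows from \S\ref{sss:tau}.
\end{proof}

\subsection{End of the proof}
Let $\varepsilon>0$. Modulo any power of $p$, the rings $D_\fp$, $D_\fp\sqcup D_\fp$ and $W((R_\fp)_\perf)$ are the colimits of the corresponding rings for $R[1/g]$, $g\notin\fp$. So Corollary~\ref{c:local} provides $g_1,\dots,g_m\in R$ generating the unit ideal, and $v_i\in N(D_{g_i})$ with $\delta(v_i)\le\varepsilon$.

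By Lemma~\ref{l:key}, $|v_i-v_j|\le c\varepsilon$ on $D_{g_ig_j}$. We can assume that $c\varepsilon=p^{-k}$ with $k\in\BZ$. Choose $l$ so that the coordinates of each $v_i$ lie in $p^{-l}D_{g_i}$. Modulo $p^k$ these coordinates glue to elements of $p^{-l}D/p^kD$. Lift them, and apply the idempotent defining $N(D)$. We obtain $v_\varepsilon\in N(D)$ with $|v_\varepsilon-v_i|\le c'\varepsilon$ on each $D_{g_i}$.

The norms on $D$, $D\sqcup D$ and $\cW$ can be computed on a Zariski covering. Hence $\delta(v_\varepsilon)\le c''\varepsilon$. The constants $c'$ and $c''$ depend neither on $\varepsilon$ nor on the covering. By Lemma~\ref{l:key}, the $v_\varepsilon$ converge as $\varepsilon\to0$, and their limit has defect $0$. \qed

\appendix

\section{A counterexample over a Noetherian domain}\label{s:counter}
Here we prove Theorem~\ref{t:counter}. Fix $s\ge3$ and put $k:=s-1$. We first construct, on a sequence of monomial curves, extensions which are integral but whose splittings have larger and larger denominators. Then we put all these singularities on a single Noetherian scheme.

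\subsection{A sequence of monomial curves}
Fix $n\ge1$. Put $m:=2n+k+1$ and $q:=p^m$, and choose an integer $d>2kq$. Let $P:=\BZ_p[x_{ij}]_{1\le i,j\le d}$, with $\phi(x_{ij})=x_{ij}^p$. Set
\[
a_i:=\prod_jx_{ij},\qquad b_j:=\prod_ix_{ij},\qquad g:=\sum_ia_i-\sum_jb_j .
\]
Then $\prod a_i=\prod b_j$. The exponent of $x_{ij}$ in $\prod a_i^{\alpha_i}\prod b_j^{\beta_j}$ is $\alpha_i+\beta_j$. So two such expressions for the same monomial differ by adding a constant to all $\alpha_i$ and subtracting it from all $\beta_j$. In particular, an expression with fewer than $d$ factors is unique.

\begin{lem}\label{l:weights}
One can give the $x_{ij}$ positive integer weights so that all $a_i$ and $b_j$ have the same weight $w$, and every monomial of weight $kqw$ is a product of $kq$ of the elements $a_i,b_j$.
\end{lem}

\begin{proof}
Let $H$ be the space of rational $d\times d$ matrices whose row and column sums are all equal. Their common value $w$ is a linear form on $H$. Consider weights in $H$ with entries in $(1,2)$. A monomial of weight $kqw$ then has degree $<2kqd$, so only finitely many exponent matrices $\mu$ can occur. Choose the weights so that, for each of these $\mu$, the linear form $\langle\mu,\cdot\rangle-kqw$ vanishes at them only if it vanishes on all of $H$.

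If it vanishes on $H$, then $\mu_{ij}=\alpha_i+\beta_j$ for some rational numbers with $\sum\alpha_i+\sum\beta_j=kq$. After normalizing so that $\min\alpha_i=0$, all $\alpha_i$ and $\beta_j$ are non-negative integers. It remains to clear the denominators of the weights.
\end{proof}

Let $w_{ij}$ be these weights, and let $I$ be the kernel of $P\to\BZ_p[t]$, $x_{ij}\mapsto t^{w_{ij}}$. It is spanned by differences of monomials of equal weight. It contains $g$ and all the partial derivatives $\partial g/\partial x_{ij}=(a_i-b_j)/x_{ij}$. Put
\[
R_n:=P/(p,I)\subset\BF_p[t].
\]

\subsection{The key computation}
Let $A$ be $p$-torsion-free and complete. Call a homomorphism $y:P\to A$ \emph{admissible} if $y(I)\subset pA$. If $y$ is admissible, then so is $y\phi$.

\begin{lem}\label{l:u}
For admissible $y$, the series
\[
u(y):=\sum_{l\ge0}p^{-sl}\,y\phi^l(g)^k
\]
converges in $A[1/p]$, and $u(y)-p^{-s}u(y\phi)=y(g)^k$. If $y'\equiv y \bmod p$, then $u(y)-u(y')\in A$.
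\end{lem}

\begin{proof}
We first show that $y\phi^l(g)\in p^{2l+2}A$ for $l\gg0$. Since $2k>s$, this gives convergence, and the identity follows by shifting the index.

Write $y(a_i)=z+p\alpha_i$ and $y(b_j)=z+p\beta_j$. Regard $z,\alpha_i,\beta_j$ for the moment as variables, and work in $(\BZ/p^{2l+2})[z^{\pm1},\alpha,\beta]$. Put
\[
\xi:=\prod_i(1+p\alpha_i/z),\qquad \zeta:=\prod_j(1+p\beta_j/z).
\]
The $p^l$-th power of each factor is congruent to $1$ modulo $p^{l+1}$. So
\[
\sum_i(z+p\alpha_i)^{p^l}-\sum_j(z+p\beta_j)^{p^l}
=z^{p^l}(\xi^{p^l}-\zeta^{p^l})
=(z^d\xi-z^d\zeta)\cdot z^{p^l-d}\Theta,
\]
where $\Theta$ is a polynomial in the $p\alpha_i/z$ and $p\beta_j/z$. Modulo $p^{2l+2}$ it has degree $\le2l+1$ in $z^{-1}$. Thus for $p^l\ge d+2l+1$, the outer equality is an identity between polynomials in $z,\alpha,\beta$. In $A$, the factor $z^d\xi-z^d\zeta$ becomes $y(\prod a_i-\prod b_j)=0$. This proves the claim.

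Now let $y'\equiv y \bmod p$. Then $y'\phi^l\equiv y\phi^l\bmod p^{l+1}$. Also $y\phi^l(I)\subset p^{l+1}A$, because $I$ is spanned by differences of monomials. As the partial derivatives of $g$ lie in $I$, Taylor's formula gives
\[
y'\phi^l(g)\equiv y\phi^l(g)\mod p^{2l+2}.
\]
Both sides lie in $p^{l+1}A$. So their $k$-th powers are congruent modulo $p^{(k+1)(l+1)}=p^{s(l+1)}$. Hence each term of the series for $u(y)-u(y')$ lies in $A$.
\end{proof}

The ring $P[I/p]$ is graded by weight. Let $A_n$ be its quotient by the part of weight $>kqw$. It is finite and free over $\BZ_p$, its part of weight $0$ is $\BZ_p$, and $\phi$ acts on it, multiplying weights by $p$. The natural map $y:P\to A_n$ is admissible.

\begin{lem}\label{l:large}
For this $y$ one has $u(y)\notin p^{-2n}A_n$.
\end{lem}

\begin{proof}
For a monomial $\mu$ of weight $kqw$, let $\rho(\mu)$ be the exponent of $a_1$ in the factorization given by Lemma~\ref{l:weights}. Define a $\BQ_p$-linear form $\ell$ on the part of $P[1/p]$ of weight $kqw$ by $\ell(\mu):=\binom{\rho(\mu)}k$.

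We claim that $\ell$ kills the part of $I^{k+1}$ of this weight. That part is spanned by products $\mu\prod_{i=0}^k(\mu_i-\mu_i')$, where $\mu,\mu_i,\mu'_i$ are monomials and $\mu_i,\mu_i'$ have equal weight. Such a product is an alternating sum of monomials indexed by the vertices of a cube of dimension $k+1$. On each square face, the two diagonals give the same product of monomials. Since $2kq<d$, this product has a unique factorization. So the two diagonals give the same sum of values of $\rho$, and $\rho$ is an affine function on the cube. As $\binom\rho k$ has degree $k$ in $\rho$, its alternating sum over the cube vanishes.

It follows that $\ell$ maps the part of $A_n$ of weight $kqw$ into $p^{-k}\BZ_p$. The component of $u(y)$ of this weight is $p^{-sm}\phi^m(g)^k$. The number $\ell(\phi^m(g)^k)$ is the coefficient of $z^k$ after formally substituting $1+z$ for $a_1$ and $1$ for the other $a_i,b_j$. This substitution gives $((1+z)^q-1)^k$, so the coefficient is $q^k$. Thus the value of $\ell$ on our component is $p^{-sm+km}=p^{-m}$. It does not lie in $p^{-2n-k}\BZ_p$.
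\end{proof}

\subsection{Proof of Theorem~\ref{t:counter}}
We now let $n$ vary, and write $P_n,g_n,u_n,t_n$ for $P,g,u,t$.

\subsubsection{The ring}
Let $B:=\bigotimes_{n\ge1}R_n\subset\BF_p[t_1,t_2,\dots]$. Let $\fp_n\subset B$ be the prime ideal generated by the elements of positive weight of $R_n$. Let $R$ be the localization of $B$ at the complement of $\bigcup_n\fp_n$.

This is Hochster's construction, applied to the geometrically integral curves $\Spec R_n$ and their origins. By \cite[Prop.~1]{H}, $R$ is a Noetherian domain whose maximal ideals are the $\fp_nR$. The local ring at $\fp_nR$ is the local ring at the origin of $R_n\otimes K_n$, where $K_n:=\Frac(\bigotimes_{j\ne n}R_j)$. So $R$ has the properties required in the theorem.

\subsubsection{The $F$-isocrystal}
For an enlargement $(A,f)$ of $R$, consider families $y=(y_n)$, where $y_n:P_n\to A$ lifts the composition $P_n\to R\to A/p$. Each $y_n$ is admissible. For two such families put
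\[
c(y,y'):=\sum_np^n\bigl(u_n(y_n)-u_n(y_n')\bigr),\qquad h(y):=\sum_np^ny_n(g_n)^k .
\]
By Lemma~\ref{l:u}, both series converge in $A$, the function $c$ is an additive cocycle, and
\begin{equation}\label{e:cocycle}
c(y,y')-p^{-s}c(y\phi,y'\phi)=h(y)-h(y').
\end{equation}

Let $M(A,f)$ be the $A[1/p]$-module generated by symbols $e$ and $e_y$, subject to the relations $e_{y'}=e_y+c(y,y')e$. It is free of rank $2$. If $y$ lifts $f$, then $y\phi$ lifts $f^{(1)}$. Define $F:M(A,f^{(1)})\to M(A,f)$ by
\[
F(e):=p^{-s}e,\qquad F(e_{y\phi}):=e_y+h(y)e .
\]
By \eqref{e:cocycle}, this is independent of $y$. We obtain an $F$-isocrystal $M$. It is an extension of the unit object by the subobject $M_1$ of slope $-s$ spanned by $e$.

\subsubsection{Indecomposability}
Suppose that $M$ is a direct sum of two non-zero objects. By the uniqueness in Proposition~\ref{p:sub}, neither of them vanishes over $R_\perf$. So both have rank $1$, and their slopes are $-s$ and $0$. By the same uniqueness, the summand of slope $-s$ is $M_1$. Thus the extension splits, and there is an element of $\Gamma(\Spec R,M)$ of the form $e_y+U(y)e$ with $U(y)\in A[1/p]$. We have
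\[
U(y)-U(y')=c(y,y')\in A,\qquad U(y)-p^{-s}U(y\phi)=h(y).
\]
The enlargement $D$ of \S\ref{ss:D} maps to every enlargement. So the first relation shows that there is an integer $n_0$ with $U(y)\in p^{-n_0}A$ for all $A$ and $y$.

Fix $n\ge\max(n_0,1)$. Let $L$ be the perfection of $\BF_p(t_j:j\ne n)$, and put $A:=A_n\otimes_{\BZ_p}W(L)$. Let $y_n$ be the natural map. For $j\ne n$, let $y_j$ be the composition $P_j\to\BZ_p[t_j]\to W(L)$, $t_j\mapsto[t_j]$. The ring $A/p$ is local, and the preimage of its maximal ideal in $B$ is $\fp_n$. So $y$ makes $A$ an enlargement of $R$.

The endomorphism $\psi:=\phi\otimes\sigma$ of $A$ satisfies $\psi y=y\phi$. By functoriality, $U(y\phi)=\psi(U(y))$. Moreover, $h(y)=p^ny_n(g_n)^k$, because $y_j(g_j)=0$ for $j\neq n$. Hence $U(y)$ and $p^nu_n(y_n)$ have the same image under $1-p^{-s}\psi$.

This operator is injective on $A[1/p]$, since $\psi$ is an isometry in weight $0$ and strictly increases positive weights. So $U(y)=p^nu_n(y_n)$. By Lemma~\ref{l:large}, this element does not lie in $p^{-n}A$, which contradicts the choice of $n_0$. \qed

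\begin{thebibliography}{BDLD}

\bibitem[BDLD]{BDLD} J.~Becker, J.~Denef, L.~Lipshitz, and L.~van den Dries, \emph{Ultraproducts and approximation in local rings I}, Invent. Math. \textbf{51} (1979), 189--203.

\bibitem[Be]{Be} V.~G.~Berkovich, \emph{Spectral theory and analytic geometry over non-Archimedean fields}, Math. Surveys Monogr. \textbf{33}, AMS, 1990.

\bibitem[BM]{BM} P.~Berthelot and W.~Messing, \emph{Th\'eorie de Dieudonn\'e cristalline III}, in: The Grothendieck Festschrift I, Birkh\"auser, 1990.

\bibitem[BS]{BS} B.~Bhatt and P.~Scholze, \emph{Projectivity of the Witt vector affine Grassmannian}, Invent. Math. \textbf{209} (2017), 329--423.

\bibitem[DA]{DA} M.~D'Addezio, \emph{The convergent stack}, arXiv:2606.10573.

\bibitem[dJ1]{dJ1} A.~J.~de Jong, \emph{Smoothness, semi-stability and alterations}, Publ. Math. IH\'ES \textbf{83} (1996), 51--93.

\bibitem[dJ2]{dJ2} A.~J.~de Jong, \emph{Homomorphisms of Barsotti--Tate groups and crystals in positive characteristic}, Invent. Math. \textbf{134} (1998), 301--333.

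\bibitem[Dr]{Dr} V.~Drinfeld, \emph{A stacky approach to crystals}, arXiv:1810.11853.

\bibitem[DK]{DK} V.~Drinfeld and K.~S.~Kedlaya, \emph{Slopes of indecomposable $F$-isocrystals}, Pure Appl. Math. Q. \textbf{13} (2017), 131--192; arXiv:1604.00660.

\bibitem[Gr]{Gr} M.~J.~Greenberg, \emph{Rational points in Henselian discrete valuation rings}, Publ. Math. IH\'ES \textbf{31} (1966), 59--64.

\bibitem[H]{H} M.~Hochster, \emph{Non-openness of loci in Noetherian rings}, Duke Math. J. \textbf{40} (1973), 215--219.

\bibitem[ILO]{ILO} L.~Illusie, Y.~Laszlo, and F.~Orgogozo (eds.), \emph{Travaux de Gabber sur l'uniformisation locale et la cohomologie \'etale des sch\'emas quasi-excellents}, Ast\'erisque \textbf{363--364} (2014).

\bibitem[Ka]{Ka} N.~M.~Katz, \emph{Slope filtration of $F$-crystals}, Ast\'erisque \textbf{63} (1979), 113--163.

\bibitem[Ke1]{Ke1} K.~S.~Kedlaya, \emph{Descent theorems for overconvergent $F$-crystals}, PhD thesis, MIT, 2000.

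\bibitem[Ke2]{Ke2} K.~S.~Kedlaya, \emph{Full faithfulness for overconvergent $F$-isocrystals}, in: Geometric aspects of Dwork theory, de Gruyter, 2004; arXiv:math/0110125.

\bibitem[Ke3]{Ke3} K.~S.~Kedlaya, \emph{Notes on isocrystals}, J. Number Theory \textbf{237} (2022), 353--394.

\bibitem[KM]{KM} J.~Kramer-Miller, \emph{Log-decay $F$-isocrystals on higher dimensional varieties}, arXiv:1902.04730.

\bibitem[LZ]{LZ} A.~Langer and L.~Zhang, \emph{Isocrystals on unibranch varieties and open immersions}, arXiv:2608.26393.

\bibitem[La]{La} C.~Lazda, \emph{A note on effective descent for overconvergent isocrystals}, J. Number Theory \textbf{237} (2022), 395--410.

\bibitem[O]{O} A.~Ogus, \emph{$F$-isocrystals and de Rham cohomology II: Convergent isocrystals}, Duke Math. J. \textbf{51} (1984), 765--850.

\bibitem[Oh]{Oh} S.~Ohkubo, \emph{Logarithmic growth filtrations for $(\varphi,\nabla)$-modules over the bounded Robba ring}, arXiv:1809.04065.

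\bibitem[P]{P} D.~Popescu, \emph{General N\'eron desingularization and approximation}, Nagoya Math. J. \textbf{104} (1986), 85--115.

\bibitem[St]{St} The Stacks Project Authors, \emph{The Stacks Project}.

\bibitem[SH]{SH} I.~Swanson and C.~Huneke, \emph{Integral closure of ideals, rings, and modules}, London Math. Soc. Lecture Note Ser. \textbf{336}, Cambridge Univ. Press, 2006.

\bibitem[T]{T} N.~Tsuzuki, \emph{A note on the first rigid cohomology group for geometrically unibranch varieties}, Rend. Semin. Mat. Univ. Padova \textbf{128} (2012), 17--53.

\end{thebibliography}
\end{document}
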